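# Recovering the atomic inversion from the Wigner function at the origin in the Jaynes–Cummings model: classification, exact time shifts and optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner function at the phase space origin is known to reproduce the atomic inversion of the multimode multiphoton Jaynes–Cummings model when the field has definite parity and an odd number of photons is exchanged. We remove the assumption on the field. The time record of this Wigner value determines the inversion for all field states if and only if there is one mode and the photon multiplicity is odd. In the resonant one-photon model, state-independent time shifts turn one signal into the other with arbitrary accuracy. We then find the cost of the recovery for at most $M$ excitations and scaled interaction times up to $\theta\pi\sqrt M$. For $\theta>1$, order $M/\varepsilon^2$ measurements are necessary and sufficient for accuracy $\varepsilon$. For $\theta<1$ the number is $\varepsilon^{-2}\exp[2MI(\theta)+o(M)]$, with an explicit rate $I$. The same rate gives the best contrast of a single-shot parity measurement below its speed limit.

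## 1. Introduction

The Jaynes–Cummings model (JCM) [1] describes a two-level atom coupled to a quantized field. Its best known feature is the collapse and revival of the atomic inversion [2]. A second basic observable is the Wigner function at the phase space origin (WOP), which is proportional to the mean photon parity [3].

El-Orany [4] related these quantities for the multimode multiphoton JCM (see [5] for one mode). They coincide up to sign if the field has definite parity and the total number of exchanged photons is odd. For a strong coherent field $|\alpha\rangle$, he argued from the harmonic approximation that the WOP resembles the inversion shifted by $\pi|\alpha|$, half the revival time. These parity oscillations were later studied in [6]. That work leaves open whether the inversion can be recovered for a general field, and at what cost.

More is known about obtaining field quantities from the inversion. The photon distribution can be retrieved from the revivals [7, 8]. Lougovski *et al.* [9] expressed the Wigner function as a Fresnel integral of the inversion over an infinite time. They also proposed finite kernels and noted that these can amplify noise strongly. Recently Ryan *et al.* [10] proved that an *exact* single-shot parity measurement by phase-modulated resonant pulses needs, in our units, a time of at least $\frac\pi2(\sqrt M+\sqrt{M-1})$. These papers do not determine the optimal noise amplification, the optimal number of measurements, or the best performance below that time.

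The contribution of this paper is three-fold:

(i) We classify the models in which the WOP determines the inversion for every field state.

(ii) We give a rigorous, state-independent form of the time-shift rule of [4].

(iii) We find the cost of the recovery on both sides of half the revival time, including the exact exponential rate below it.

The threshold in (iii) is the one suggested by Ingham's inequality [11]. Exponential ill-conditioning below such thresholds is familiar for Fourier matrices [12], where logarithmic potentials have given exact rates [13]. Our frequencies $2\sqrt m$ have variable density and our time variable is continuous. This leads to a constrained equilibrium problem of the type introduced in [14], which we solve explicitly.

Section 2 collects the basic relations. Section 3 contains the results, and section 4 the conclusions. The potential-theoretic estimates are proved in the appendix.

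## 2. Basic relations and equations

As in [4], the interaction-picture evolution in the scaled time $T$ is $\exp(-iTV)$, with

$$
V=\delta\,\sigma_z+\sigma_+\prod_{j=1}^N a_j^{k_j}+\sigma_-\prod_{j=1}^N a_j^{\dagger k_j}. \tag{1}
$$

Here $\delta$ is the scaled detuning and $k_j\ge1$. Put $K=\sum_jk_j$. We write $s(T)=\langle\sigma_z(T)\rangle$ for the inversion. We write $w(T)$ for the mean total photon parity, which is the WOP up to a constant factor.

The operator $V$ couples $|+,\underline n\rangle$ only to $|-,\underline n+\underline k\rangle$, with squared matrix element $h(\underline n)=\prod_j(n_j+k_j)!/n_j!$. Let the atom be excited and let the field have photon distribution $p_{\underline n}$. Then [4]

$$
s(T)=\sum_{\underline n}p_{\underline n}S_{h(\underline n)}(T),\qquad S_h(T)=\frac{\delta^2+h\cos(2T\sqrt{h+\delta^2})}{h+\delta^2}. \tag{2}
$$

For even $K$ the function $w$ is constant. For odd $K$,

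$$
w(T)=\sum_{\underline n}(-1)^{n_1+\dots+n_N}p_{\underline n}S_{h(\underline n)}(T). \tag{3}
$$

By the *standard JCM* we mean $N=K=1$ and $\delta=0$. Its block with $m$ excitations is spanned by $|+,m-1\rangle$ and $|-,m\rangle$, or by $|-,0\rangle$ alone if $m=0$. On this block the parity equals $-(-1)^m\sigma_z$. Hence, for every initial atom–field state,

$$
s(T)=\sum_{m\ge0}\operatorname{Re}\big(c_me^{2iT\sqrt m}\big),\qquad w(T)=-\sum_{m\ge0}(-1)^m\operatorname{Re}\big(c_me^{2iT\sqrt m}\big), \tag{4}
$$

where $|c_m|$ is at most the population of block $m$.

Let $\mathcal D_M$ be the set of states with at most $M$ excitations and no coherence inside the blocks. For these states the $c_m$ are real, so $s$ and $w$ are even functions. The set contains every field state with fewer than $M$ photons, combined with an atom that is excited, unexcited or in a mixture of the two. For an excited atom, $p_m=c_m$ is the probability of $m-1$ photons, and we denote the signals by $s_p$ and $w_p$.

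## 3. Main results

### 3.1. Investigation of the relation

**Theorem 1.** *Let the atom be initially excited and let $\delta$ be arbitrary. The function $w$ on $[0,\infty)$ determines $s$ for all field states if and only if $N=1$ and $K$ is odd. If $N\ge2$ and $K$ is odd, there are infinitely many pure field states with $w\equiv0$ and pairwise different inversions.*

*Proof.* Let $N=1$ and $K$ be odd. Then $h(n)$ is strictly increasing, so the frequencies in (3) are distinct. The series converges uniformly, and therefore

$$
p_n=(-1)^n\frac{h(n)+\delta^2}{h(n)}\lim_{L\to\infty}\frac2L\int_0^Lw(t)\cos\big(2t\sqrt{h(n)+\delta^2}\big)\,dt .
$$

Equation (2) then gives $s$.

If $K$ is even, the vacuum and a two-photon number state have the same $w$ and different $s$.

Now let $N\ge2$ and $K$ be odd. Suppose that $\underline n$ and $\underline n'$ have opposite parities and the same value of $h$. Then $(|\underline n\rangle+|\underline n'\rangle)/\sqrt2$ has $w\equiv0$ and $s=S_h$. It suffices to find such pairs with arbitrarily large $h$.

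For $N=2$, take $(n,n+k_1)$ and $(n+k_2,n)$. Both have $h=(n+K)!/n!$, and their parities differ because $k_1+k_2$ is odd.

For $N\ge3$, note that raising $n_j$ from $k_ju-1$ to $k_ju$ multiplies $h$ by $1+1/u$. For an integer $u\ge1$, start from

$$
\big(k_1u-1,\ 2uk_2-1,\ (2u+1)k_3-1,\ 0,\dots,0\big).
$$

Form $\underline n$ by adding a photon to mode 1. Form $\underline n'$ by adding one photon to each of modes 2 and 3. The parities differ, and the values of $h$ agree because

$$
1+\frac1u=\Big(1+\frac1{2u}\Big)\Big(1+\frac1{2u+1}\Big).\qquad\square
$$

The shift $\pi|\alpha|$ proposed in [4] depends on the state and does not give an identity. For the standard JCM there are other shifts that work for all states at once.

**Theorem 2.** *In the standard JCM there are times $\tau_M>0$ such that, for every initial atom–field state,*

$$
\sup_T|w(T+\tau_M)+s(T)|\le\frac1M+2P_M ,
$$

*where $P_M$ is the probability of more than $M$ excitations. In particular, the left side tends to zero for every state.*

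*Proof.* The square roots of the squarefree positive integers are linearly independent over $\mathbb Q$ [15]. By Kronecker's theorem we can choose $\tau>0$ so that $e^{2i\tau\sqrt b}$ is arbitrarily close to $(-1)^b$ for all squarefree $b\le M$.

Write $m=j^2b$ with $b$ squarefree. Then $e^{2i\tau\sqrt m}$ is close to $(-1)^{jb}$, which equals $(-1)^m$ because $j^2\equiv j\pmod 2$. We can thus arrange $|e^{2i\tau_M\sqrt m}-(-1)^m|\le1/M$ for all $m\le M$. Substitution in (4) gives the bound. $\square$

### 3.2. Observation and measurement

We now consider the standard JCM with interaction times restricted to $[0,L]$. A *kernel* for the time $T$ is a real measure $\kappa$ on $[0,L]$ such that

$$
\int\cos(2t\sqrt m)\,d\kappa(t)=-(-1)^m\cos(2T\sqrt m),\qquad 0\le m\le M. \tag{5}
$$

By (4), this is equivalent to either of the exact relations

$$
s(T)=\int w\,d\kappa,\qquad w(T)=\int s\,d\kappa\qquad\text{on }\mathcal D_M. \tag{6}
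$$

Without the restrictions on $L$ and $M$, the Fresnel kernel of [9] plays this role. We use two measures of cost.

- The *noise amplification* is $\Gamma=\sup_T\min_\kappa\|\kappa\|$, where $\|\kappa\|$ is the total variation. With an optimal kernel, a uniform error in $w$ is multiplied by at most $\Gamma$ in (6).
- The *number of runs* $\mathcal N$ is the least number that suffices, for every given $T$, to estimate $s(T)$ within $\varepsilon$ with probability at least $3/4$. The atom is excited and the field is an unknown state with fewer than $M$ photons. Each run uses a fresh preparation and returns one parity outcome at a time $t\in[0,L]$. Adaptive choices of $t$ and arbitrary estimators are allowed.

The rate is defined as follows. For $0\le A<1<B$ and $A<y<B$, put

$$
R(y)=\sqrt{\frac{(y-A)(B-y)}{y}},\qquad g(y)=R(y)\,\mathrm{PV}\!\int_A^1\frac{du}{R(u)(y-u)}. \tag{7}
$$

Given $0<\theta<1$, choose $A$ and $B$ so that

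$$
\int_A^1\frac{du}{R(u)}=\pi\theta,\qquad \int_A^Bg(y)\,dy=0. \tag{8}
$$

There is one exception. Put $q=\pi\theta/2$, and let $\theta_c\approx0.336$ solve $1+q^2+2\ln q=0$. For $\theta\le\theta_c$, take $A=0$ and drop the second condition in (8). In both cases set

$$
I(\theta)=\int_A^B\max\{g(y),0\}\,dy,\qquad I(1)=0. \tag{9}
$$

We show in the appendix that $A$ and $B$ exist, that $I(\theta)>0$ for $\theta<1$, and that

$$
I(\theta)=\operatorname{arccosh}(q^{-2})-\sqrt{1-q^4}\quad(\theta\le\theta_c),\qquad I(\theta)\sim\frac{\pi}{\sqrt3}(1-\theta)^2\quad(\theta\uparrow1). \tag{10}
$$

The next theorem holds for any solution of (8), so $I$ does not depend on that choice.

**Theorem 3.** *Let $L=\theta\pi\sqrt M$ and $0<\varepsilon\le1/20$.*

*(a) For fixed $\theta>1$ and large $M$, up to factors depending only on $\theta$,*

$$
\Gamma\asymp\sqrt M,\qquad \mathcal N\asymp M/\varepsilon^2 .
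$$

*(b) For fixed $\theta_0>0$ and large $M$, uniformly in $\theta_0\le\theta\le1$ and in $\varepsilon$,*

$$
\ln\Gamma=MI(\theta)+O(\ln M),\qquad \ln(\varepsilon^2\mathcal N)=2MI(\theta)+O\big(\sqrt{M\ln M}\big).
$$

*(c) For fixed $M$, $\Gamma\to1$ as $L\to\infty$.*

In particular, for $L=\pi\sqrt M-x$ with $0\le x=o(\sqrt M)$,

$$
\ln\Gamma=(1+o(1))\frac{x^2}{\sqrt3\,\pi}+O(\ln M).
$$

In this range the amplification is polynomial in $M$ exactly when $x=O(\sqrt{\ln M})$.

The proof uses three lemmas. In the first two, which are proved in the appendix, $\theta_0\le\theta<1$ and $y_m=m/M$. Constants $C$ depend only on $\theta_0$ and may change from line to line.

**Lemma 1.** *For $0\le m\le M$ there is a real function $\kappa_m$ on $[0,L]$ with*

$$
\int_0^L\kappa_m(t)\cos(2t\sqrt j)\,dt=\delta_{mj}\quad(0\le j\le M),\qquad \|\kappa_m\|_1\le M^Ce^{MI(\theta)} .
$$

**Lemma 2.** *Let $H\ge0$ and let $r$ be an integer with $1\le r\le M/4$. Let $F$ be entire and real on the real axis, with*

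$$
|F(y)|\le\exp\big[(2\pi\theta M+H)\,|\operatorname{Im}\sqrt y|\big].
$$

*Suppose that $(-1)^mF(y_m)\ge\gamma>0$ for all $m\in\{1,\dots,M\}$ with at most $r-1$ exceptions. Then*

$$
\ln\gamma\le-MI(\theta)+C(H+r\ln M).
$$

**Lemma 3.** *Let $r\ge4$ and $\tau_0=32\sqrt M/r$. Suppose that a distribution $p$ on $\{1,\dots,M\}$ satisfies $p_m\le1/r$ and $|w_p|\le\gamma\le1/4$ on $[0,L+\tau_0]$. Then $\mathcal N\ge(1000\gamma^2\varepsilon^2)^{-1}$.*

*Proof of Lemma 3.* Put $\varphi_m=\cos(2\tau\sqrt m)$. Its variance under $p$ is $\frac12+\frac12s_p(2\tau)-s_p(\tau)^2$. Average over $\tau$ with the triangular density on $[-\tau_0,\tau_0]$, whose Fourier transform at $\omega$ lies between $0$ and $\min\{1,4/(\omega\tau_0)^2\}$.

The average of $s_p(2\tau)$ is nonnegative. The frequencies $\pm2\sqrt m$ are separated by at least $M^{-1/2}$, so the average of $s_p(\tau)^2$ is at most

$$
\frac1{2r}\Big(1+2\sum_{j\ge1}\min\Big\{1,\frac{4M}{j^2\tau_0^2}\Big\}\Big)\le\frac1{2r}\Big(1+\frac{8\sqrt M}{\tau_0}\Big)\le\frac14 .
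$$

Hence the variance is at least $1/4$ for some $\tau\in[0,\tau_0]$.

For this $\tau$, define the distribution $p'_m=p_m[1+10\varepsilon(\varphi_m-s_p(\tau))]$. Then $s_{p'}(\tau)-s_p(\tau)>2\varepsilon$. For $t\in[0,L]$,

$$
|w_{p'}(t)-w_p(t)|=10\varepsilon\,\Big|\tfrac12w_p(t+\tau)+\tfrac12w_p(t-\tau)-s_p(\tau)w_p(t)\Big|\le20\varepsilon\gamma .
$$

The relative entropy between the outcomes of one run is therefore at most $(20\varepsilon\gamma)^2/(1-\gamma^2)\le500\varepsilon^2\gamma^2$. By the chain rule these bounds add, also for adaptive times. A successful estimator distinguishes $p$ from $p'$ with probability $3/4$. By Pinsker's inequality this requires a total relative entropy of at least $1/2$. $\square$

*Proof of Theorem 3.* Draw $t$ from $|\kappa|/\|\kappa\|$, and multiply the parity outcome by $\|\kappa\|$ and by the sign of $\kappa$ at $t$. This estimates $s(T)$ without bias, so Chebyshev's inequality gives

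$$
\mathcal N\le\lceil4\Gamma^2/\varepsilon^2\rceil. \tag{11}
$$

By the Hahn–Banach theorem, $\Gamma$ is the best constant in

$$
\sup_T|s(T)|\le\Gamma\max_{[0,L]}|w| \tag{12}
$$

over all real $c_0,\dots,c_M$ in (4).

*(a)* Ingham's inequality [11] states that, for real frequencies $\omega_j$ separated by at least $d$ and for $L>\pi/d$,

$$
\int_{-L}^L\Big|\sum_j\alpha_je^{i\omega_jt}\Big|^2dt\ge\frac{4L}\pi\Big(1-\frac{\pi^2}{L^2d^2}\Big)\sum_j|\alpha_j|^2 .
$$

Apply it to the even function $w$ with $d=2(\sqrt M-\sqrt{M-1})$, and use $|s|^2\le(M+1)\sum c_m^2$. For $\theta\ge1$ this gives

$$
\Gamma^2\le\frac{\pi(M+1)}{1-\theta^{-2}\big(1-\frac1{4M}\big)}. \tag{13}
$$

Together with (11), this proves the upper bounds.

For the lower bounds, let $p$ be uniform on $M/2<m\le M$. Then $-w_p(t)$ is the real part of the average of $e^{2\pi i\psi(m)}$, where $\psi(x)=x/2+t\sqrt x/\pi$. We use two standard estimates [16].

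- For $t\le\sqrt M$, the derivative $\psi'$ is monotone and lies in $[1/2,3/4]$. The Kusmin–Landau inequality bounds the sum by $O(1)$.
- For $\sqrt M\le t\le2L$, we have $|\psi''|\asymp\lambda=tM^{-3/2}$. Van der Corput's inequality bounds the sum by $O(M\lambda^{1/2}+\lambda^{-1/2})=O(\sqrt{\theta M})$.

Thus $|w_p|=O(\sqrt{\theta/M})$ on $[0,2L]$. Since $s_p(0)=1$, (12) gives the lower bound on $\Gamma$. Lemma 3 with $r=M/2$ gives the lower bound on $\mathcal N$.

*(b)* The case $\theta=1$ follows from (11), (13) and part (a), because both costs are nonincreasing in $L$. Let $\theta<1$. The kernel

$$
d\kappa=-\sum_m(-1)^m\cos(2T\sqrt m)\,\kappa_m(t)\,dt
$$

satisfies (5). Lemma 1 and (11) then give both upper bounds.

For a real measure $\kappa$, put $F_\kappa(y)=\int\cos(2t\sqrt{My})\,d\kappa(t)$. If $\kappa$ is a kernel for $T=0$, then $-F_\kappa/\|\kappa\|$ satisfies Lemma 2 with $r=1$, $H=0$ and $\gamma=1/\|\kappa\|$. This gives the lower bound on $\Gamma$.

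For $\mathcal N$, take $r=\lceil\sqrt{M/\ln M}\,\rceil$ and $\tau_0=32\sqrt M/r$. Let $p$ range over distributions with $p_m\le1/r$, and let $\kappa$ range over measures on $[0,L+\tau_0]$ with $\|\kappa\|\le1$. By the minimax theorem,

$$
\gamma:=\min_p\max_{[0,L+\tau_0]}|w_p|=\max_\kappa\min_p\sum_mp_m(-1)^mF_\kappa(y_m).
$$

The last minimum is the mean of the $r$ smallest numbers $(-1)^mF_\kappa(y_m)$. For a maximizing $\kappa$, at most $r-1$ of these numbers are therefore below $\gamma$. Lemma 2 with $H=64M/r$ yields $\ln\gamma\le-MI+C\sqrt{M\ln M}$.

If $\gamma\le1/4$, Lemma 3 finishes the proof. Otherwise $MI=O(\sqrt{M\ln M})$, and the lower bound of part (a) suffices.

*(c)* The proof of Theorem 2 gives $\sup|s|\le\sup|w|$ for all real coefficients. Equality holds by the symmetry of (4). The norms $\max_{[0,L]}|w|$ increase to $\sup|w|$, uniformly on the unit sphere of coefficients by Dini's theorem. Now use (12). $\square$

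By (6), the statements about $\Gamma$ also describe the optimal finite-time replacement for the Fresnel formula of [9]. The next result shows that shaping the pulse does not improve the exponent.

Consider the Hamiltonian $\delta(t)\sigma_z+\Omega(t)\sigma_+a+\Omega^*(t)\sigma_-a^\dagger$ with $\int|\Omega|\,dt\le L$. An excited atom interacts with the field, $\sigma_z$ is measured, and the photon parity is guessed. The pulse and the decision rule may be randomized. Define the *contrast* as the minimum of $2P(\text{correct})-1$ over number states with fewer than $M$ photons.

**Corollary.** *For $L=\theta\pi\sqrt M$ and $\theta_0\le\theta<1$, the optimal contrast is $\exp[-MI(\theta)+O(\ln M)]$. A constant resonant pulse of random duration achieves this value up to a polynomial factor.*

*Proof.* In block $m$ the propagator $\mathcal U(\zeta)$ depends on $\zeta=\sqrt m$. It is entire in $\zeta$ and satisfies $\|\mathcal U(\zeta)\|\le e^{L|\operatorname{Im}\zeta|}$. The mean outcome

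$$
\langle+|\,\mathcal U(\bar\zeta)^\dagger\sigma_z\,\mathcal U(\zeta)|+\rangle
$$

is entire and real for real $\zeta$. It is even, as conjugation by $\sigma_z$ shows. As a function of $y=\zeta^2/M$ it therefore obeys the growth bound of Lemma 2 with $H=0$. The mean of the $\pm1$-valued guess is a mixture of such functions, their negatives and the constants $\pm1$. Lemma 2 with $r=1$ gives the upper bound.

Conversely, take an optimal kernel $\kappa$ for $T=0$. Draw the duration from $|\kappa|/\|\kappa\|$ and multiply the outcome by the sign of $\kappa$. By (5), the contrast is $1/\|\kappa\|\ge1/\Gamma$. $\square$

The argument of [10] compares two neighbouring blocks. Applied to approximate measurements, it bounds the contrast by about $\sin(\pi\theta/2)$, which does not decay with $M$. The corollary replaces this constant by the exact exponential rate.

## 4. Conclusions and remarks

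Without the parity assumption of [4], the WOP determines the inversion for all field states precisely in the single-mode models of odd multiplicity. In the standard JCM, half the revival time separates a linear number of measurements from an exponential one, and we have determined the exponent.

The photon cutoff can be relaxed. For a state without coherence inside the blocks, (4) shows that (6) holds with error at most $(1+\Gamma)P_M$ for an optimal kernel. By (13), a coherent field is thus covered by a window only slightly longer than $\pi|\alpha|$, with a rigorous error bound.

The results have some limits. The multimode counterexamples in Theorem 1 are correlated across modes, so they do not settle the question for product states. Theorem 2 gives no bound on $\tau_M$. Theorem 3 does not cover detuning, multiphoton transitions, initial atomic coherence or losses.

## Appendix

### A.1. The potential

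Extend $R$ to complex $y$ by $R(y)=\sqrt{A-y}\sqrt{B-y}/\sqrt{-y}$, with principal roots. It is positive on $(-\infty,0)$ and on $(A,B)$. Its upper boundary value is $i|R|$ on $(0,A)$ and $-i|R|$ on $(B,\infty)$. Put

$$
G(y)=R(y)\int_A^1\frac{du}{R(u)(y-u)},\qquad J(y)=\Big(\int_{-\infty}^0+\int_1^B\Big)\frac{du}{R(u)(y-u)} .
$$

The function equal to $1/R$ above the real axis and $-1/R$ below it jumps only across $(-\infty,0)$ and $(A,B)$. Cauchy's formula therefore gives $G=-i\pi-RJ$ for $\operatorname{Im}y>0$. On $(0,1)$ the function $J$ is real and strictly decreasing, and it tends to $-\infty$ at $1$.

Write $G(y+i0)=g(y)-i\pi\rho(y)$, which agrees with (7). Assuming the first condition in (8), the two formulas for $G$ give

$$
\begin{array}{lll}
(0,A):& g=0,& \rho=1+|R|J/\pi,\\
(A,1):& g=-RJ,& \rho=1,\\
(1,B):& g>0,& \rho=0,\\
(B,\infty):& g=0,& \rho\ge\theta(y-B)y^{-3/2}.
\end{array}\tag{A1}
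$$

The same condition gives

$$
B-1\le4(1-A)/(\pi\theta)^2. \tag{A2}
$$

Define $v(y)=\operatorname{Re}\int_B^yG$ in the upper half-plane, and extend it by $v(\bar y)=v(y)$. This function is continuous, and $v(A)=-\int_A^Bg$.

Let $A$ and $B$ be as in section 3.2. Then $v(A)=0$ if $A>0$, while $v(0)\le0$ if $A=0$ (see A.2). The function $J$ has exactly one zero $y_*$ in $(A,1)$. For $A>0$ this holds because $g$ must be negative somewhere, and for $A=0$ it holds because $J(0+)=+\infty$.

It follows that $\rho>1$ on $(0,A)$, and that $-I\le v\le0$ on $[0,\infty)$ with $v(y_*)=-I<0$. Moreover, $v$ vanishes on the set $E=[0,A]\cup[B,\infty)$, where $[0,A]$ is omitted if $A=0$.

At infinity, $G=-\pi\theta/\sqrt{-y}+O(|y|^{-3/2})$. Hence $v-2\pi\theta|\operatorname{Im}\sqrt y|$ is bounded and harmonic off $[0,\infty)$. The maximum principle gives

$$
-I\le v(y)-2\pi\theta|\operatorname{Im}\sqrt y|\le0 . \tag{A3}
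$$

The function $v$ is subharmonic of order $1/2$, with Riesz measure $\rho(u)\,du$. It therefore has the representation $v=U_0+U$, where

$$
U_0(y)=\int_0^1\ln|y-u|\,du,\qquad U(y)=U(-1)+\int\ln\frac{|y-u|}{1+u}\,d\nu(u). \tag{A4}
$$

Here $d\nu=(\rho-\mathbf 1_{[0,1]})\,du$ is a nonnegative measure on $E$.

### A.2. Existence and evaluation of the rate

**The case $A=0$.** Let $\theta<2/\pi$, and put $b_+=\sqrt B$, $b_-=\sqrt{B-1}$ and $x=\sqrt{B-y}$. The first condition in (8) reads $b_+-b_-=q$, and

$$
g=\ln\Big|\frac{b_-+x}{b_--x}\Big|-\ln\frac{b_++x}{b_+-x}.
$$

This vanishes at $x^2=b_+b_-$, so $y_*=(1+q^2)/2>1/2$. A primitive of $2x\ln|(b+x)/(b-x)|$ is $(x^2-b^2)\ln|(b+x)/(b-x)|+2bx$. It gives $v(0)=1+q^2+2\ln q$, which is nonpositive exactly for $\theta\le\theta_c$. It also gives the first formula in (10).

**Existence for $\theta>\theta_c$.** The function $\Theta(A,B)=\pi^{-1}\int_A^1du/R$ decreases strictly to $0$ in $B$. The value $\Theta(A,1)$ is the mean of $\sqrt u$ under the arcsine law on $[A,1]$, and it increases from $2/\pi$ to $1$.

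The equation $\Theta=\theta$ thus defines a continuous function $B(A)$ on an interval $[A_0,1)$, with $B(A)>1$ for $A>A_0$. Either $A_0=0$ and $\theta<2/\pi$, or $B(A_0)=1$. In the first case $v(A_0)>0$ by the formula above. In the second case $J>0$ on $(A_0,1)$, so again $v(A_0)>0$.

The value $v(A)$ depends continuously on $A$. Indeed, it equals $\int_A^1R(u)^{-1}\,\mathrm{PV}\!\int_A^BR(y)(u-y)^{-1}dy\,du$, and the inner integral is $O(1+|\ln u|)$, so dominated convergence applies.

As $A\uparrow1$, (A2) gives $B\to1$. Also,

$$
\sqrt A\le\frac{\pi\theta}{2\arcsin\sqrt{(1-A)/(B-A)}}\le1, \tag{A5}
$$

so $(B-1)/(B-A)$ stays away from zero. The first integral in $J(A)$ remains bounded. The second is at most $-2\sqrt{B-1}/(B-A)^{3/2}$, which tends to $-\infty$. Eventually $J<0$ on $(A,1)$, and then $v(A)<0$. The intermediate value theorem gives a solution of (8).

**The limit $\theta\uparrow1$.** Since $\theta\le\Theta(A,1)$, we have $\ell=1-A\to0$. By (A5), $B-1=o(\ell)$. The first integral in $J$ tends to $\int_0^\infty\sqrt u\,(1+u)^{-2}du=\pi/2$, uniformly on $(A,B)$. Put $\beta=\int_1^Bdu/R$.

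We have $g=-RJ$ on all of $(A,B)$, with a principal value on $(1,B)$. We also have

$$
\mathrm{PV}\!\int_A^B\frac{R(y)\,dy}{u-y}=\pi\Big(u-\frac{A+B}2\Big)+O(\ell^2).
$$

The two conditions in (8) therefore become

$$
\pi\theta=\pi\Big(1-\frac\ell4\Big)-\beta+o(\ell),\qquad \frac{\pi^2\ell^2}{16}=\frac{\pi\ell\beta}2\,(1+o(1)).
$$

Hence $\beta\sim\pi\ell/8$ and $\ell\sim\frac83(1-\theta)$. Uniformly on compact subsets of $0\le z<1$,

$$
\frac{g(A+\ell z)}{\ell}\to-\frac\pi8\sqrt{\frac z{1-z}}\,(3-4z),\qquad \frac{v(A+\ell z)}{\ell^2}\to-\frac\pi4z^{3/2}(1-z)^{1/2}.
$$

So $y_*$ corresponds to $z\to3/4$, and $I\sim3\sqrt3\,\pi\ell^2/64$. This is the second formula in (10).

### A.3. Proof of Lemma 1

We build an entire multiplier by discretizing $\nu$, a classical device [17]. Let $u_j$ be the least point with $M\nu([0,u_j])=j$. By (A1) and (A2), $u_1,u_2\le C$. Put

$$
Q_0(y)=e^{MU(-1)}\prod_{j\ge1}\frac{u_j-y}{u_j+1},\qquad f_y(u)=\ln\frac{|y-u|}{1+u}.
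$$

Integration by parts gives

$$
\ln|Q_0(y)|-MU(y)=\int_0^\infty f_y'(u)\,\{M\nu([0,u])\}\,du, \tag{A6}
$$

where the braces denote the fractional part.

Let $\eta=M^{-2}$ and $y=x+i\eta$ with $x\ge0$. Then $f_y$ decreases from $\ln|y|$ to $\ln(\eta/|1+y|)$, and afterwards increases to $0$. So (A6) lies between $-\ln(|y||1+y|/\eta)$ and $\ln(|1+y|/\eta)$.

Let $Q$ be $Q_0$ with the factors $j=1,2$ removed. Since $\nu\ge0$, we have $U(x+i\eta)\ge U(x)$. We obtain

$$
|Q(x+i\eta)|\le\frac{M^Ce^{MU(x+i\eta)}}{1+x}\quad(x\ge0),\qquad |Q(y_m+i\eta)|\ge M^{-C}e^{MU(y_m)} .
$$

Next let $P_m(y)=\prod_{0\le j\le M,\,j\ne m}(y-y_j)$. The inequality $n!\ge(n/e)^n$ gives

$$
|P_m(y_m)|=m!\,(M-m)!\,M^{-M}\ge e^{MU_0(y_m)} .
$$

The variation of $\ln|x+i\eta-u|$ over $0\le u\le1$ is $O(\ln M)$. Comparing the Riemann sum with the integral gives $|P_m(x)|\le|P_m(x+i\eta)|\le M^Ce^{MU_0(x+i\eta)}$.

Define

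$$
F_m(y)=\frac{P_m(y)\,Q(y+i\eta)}{P_m(y_m)\,Q(y_m+i\eta)} .
$$

Then $F_m(y_j)=\delta_{mj}$. By (A3), $Mv(x+i\eta)\le2\pi$ and $v(y_m)\ge-I$. Hence

$$
|F_m(x)|\le M^Ce^{MI}/(1+x)\qquad(x\ge0).
$$

For real $y<-1$ the function $f_y$ is decreasing, so (A6) is nonpositive. Together with $|Q(y)|\le Q(-|y|)$ and (A3), this gives $\ln|Q(y)|\le2\pi\theta M\sqrt{|y|}$ for $|y|>1$.

Thus $\omega\mapsto F_m(\omega^2/4M)$ is even and entire of exponential type at most $L$. Its $L^2(\mathbb R)$ norm is at most $M^Ce^{MI}$. By the Paley–Wiener theorem it is the cosine transform of a function on $[0,L]$. By Plancherel's theorem and the Cauchy–Schwarz inequality, that function has $L^1$ norm at most $M^Ce^{MI}$. Its real part is the required $\kappa_m$. $\square$

### A.4. Proof of Lemma 2

Call $y_m$ *good* if $(-1)^mF(y_m)\ge\gamma$. Select the cells $[y_m,y_{m+1}]$ that lie in $[A+1/M,\,1-1/M]$ and have two good endpoints. Each selected cell contains a zero $\xi_m$ of $F$ in its interior. The rest of $[A,1]$ has length at most $3r/M$. Put

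$$
D(y)=M\int_A^1\ln|y-u|\,du-\sum_{\text{selected}}\ln|y-\xi_m| .
$$

**Two bounds on $D$.** For $y\in E$, the function $\ln|y-u|$ is monotone on $[A+1/M,1-1/M]$, with variation at most $\ln(1+M)$. Therefore

$$
D(y)\le\ln(1+M)+3r\ln(1+|y|)\qquad(y\in E). \tag{A7}
$$

Now take a node $y_j$ and a selected cell whose farther endpoint is at distance $d/M$ from it. Then

$$
\ln|y_j-\xi_m|\le\ln(d/M)\le M\int_{\text{cell}}\ln|y_j-u|\,du+\frac1d .
$$

Each integer $d\le M$ occurs at most twice. The rest of $[A,1]$ contributes at least $-Cr\ln M$ to $D(y_j)$. Hence

$$
D(y_j)\ge-Cr\ln M. \tag{A8}
$$

**The maximum principle.** Consider

$$
\Psi(y)=\ln|F(y)|+D(y)-Mv(y)-6r\ln\big|1+\sqrt{B-y}\big|-H\operatorname{Re}\sqrt{B-y}.
$$

It is subharmonic off $E$. Indeed, the zeros $\xi_m$ cancel, and the Riesz measure of $v$ outside $E$ is Lebesgue measure on $(A,1)$.

It is also bounded above. This follows from (A3), from $|\operatorname{Im}\sqrt y|\le\operatorname{Re}\sqrt{B-y}$, and from $D(y)\le3r\ln|y|+O(1)$ at infinity.

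On $E$ we have $|F|\le1$, $v=0$ and $1+|y|\le(1+B)|1+\sqrt{B-y}|^2$. By (A7) and (A2), $\Psi\le Cr\ln M$ on $E$. The maximum principle for subharmonic functions that are bounded above extends this to the plane. With (A8), every good node satisfies

$$
\ln\gamma\le Mv(y_j)+C(H+r\ln M). \tag{A9}
$$

**A good node near $y_*$.** By (A4), $U$ is concave on $[A,B]$. So $U\le U(y_*)$ on at least one side of $y_*$. On the real axis, $U_0$ has modulus of continuity $O(h\ln(2+1/h))$. On the chosen side, within $[A,B]$ and within distance $O(r/M)$ of $y_*$, we therefore have

$$
Mv\le-MI+Cr\ln M. \tag{A10}
$$

Suppose that the interval of length $r/M$ on that side of $y_*$ lies in $[A,1]$. Then it contains $r$ nodes with positive index, one of which is good, and (A9) proves the lemma. Two cases remain.

- The side is the left one and $y_*-A<r/M$. Then $A>0$, because $y_*>1/2$ when $A=0$. We apply (A10) at $A$, where $v=0$.
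- The side is the right one and $1-y_*<r/M$. Then $y_*\ge3/4$, so the first integral in $J(y_*)$ is at most $C$. Since $J(y_*)=0$ and $R\le\sqrt B$ on $(1,B)$, we get $\ln[(B-y_*)/(1-y_*)]\le C$. Hence $B-y_*=O(r/M)$. We apply (A10) at $B$, where $v=0$.

In both cases $MI\le Cr\ln M$, and the lemma follows from $\gamma\le1$. $\square$

## References

[1] E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).

[2] J. H. Eberly, N. B. Narozhny and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44**, 1323 (1980).

[3] A. Royer, Phys. Rev. A **15**, 449 (1977).

[4] F. A. A. El-Orany, arXiv:0708.2532.

[5] F. A. A. El-Orany and A.-S. Obada, arXiv:0908.2714.

[6] R. Birrittella, K. Cheng and C. C. Gerry, Opt. Commun. **354**, 286 (2015); see also P. L. Knight, C. C. Gerry, R. J. Birrittella and P. M. Alsing, arXiv:2405.00137.

[7] M. Fleischhauer and W. P. Schleich, Phys. Rev. A **47**, 4258 (1993).

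[8] H. Pimenta and D. F. V. James, arXiv:1608.06653.

[9] P. Lougovski, E. Solano, Z. M. Zhang, H. Walther, H. Mack and W. P. Schleich, Phys. Rev. Lett. **91**, 010401 (2003).

[10] J. M. Ryan *et al.*, *Robust single-shot parity measurement of a bosonic mode*, arXiv:2612.08274.

[11] A. E. Ingham, Math. Z. **41**, 367 (1936).

[12] A. Moitra, Proc. 47th ACM STOC, 821 (2015); A. H. Barnett, arXiv:2004.09643.

[13] R. Shah and J. Urschel, arXiv:2604.15135.

[14] E. A. Rakhmanov, Sb. Math. **187**, 1213 (1996); P. D. Dragnev and E. B. Saff, J. Anal. Math. **72**, 223 (1997).

[15] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[16] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991), Theorems 2.1 and 2.2.

[17] P. Koosis, *The Logarithmic Integral*, Vols. I and II (Cambridge University Press, 1988 and 1992).
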